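\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The small index property for the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Nottingham group $N$ over a finite field is the pro-$p$ group of power series $t+a_2t^2+a_3t^3+\ldots$ under substitution. We prove, in every characteristic, that $N$ has the small index property: each abstract subgroup of index less than $2^{\aleph_0}$ is open. To our knowledge, no hereditarily just infinite profinite group was previously known to have this property.

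We also show that every representation of $N$ on a vector space of countable dimension over an arbitrary field is continuous, and so is every unitary representation of $N$ on a separable Hilbert space.
\end{abstract}

\section{Introduction}

Let $k$ be a finite field of characteristic $p$ and let $K=k((t))$. The Nottingham group $N$ consists of the continuous $k$-linear automorphisms $g$ of $K$ such that $g(t)\equiv t \bmod t^2$. It is an open subgroup of the profinite group $\Aut(K)$ of all continuous automorphisms of $K$. The group $N$ is topologically finitely generated and contains every countably based pro-$p$ group \cite{Ca1}. For odd $p$ it is \emph{hereditarily just infinite}, i.e., every nontrivial closed normal subgroup of an open subgroup is open; see \cite{Ca2}.

Two general theorems recover part of the topology of $N$ from its abstract group structure. Subgroups of finite index are open by a theorem of Serre \cite[Theorem 1.17]{DDMS}. By the work of N. Nikolov and D. Segal \cite{NS}, \emph{normal} subgroups of countable index are open in any finitely generated profinite group without infinite virtually abelian quotients. Neither theorem applies to a general subgroup of countable index, and this leaves the following question: \textit{is every action of $N$ on a countable set continuous}? Questions of this kind belong to the theory of automatic continuity, surveyed in \cite{Ro}.

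For the most familiar hereditarily just infinite groups the answer is negative. The group $\ZZ_p$ has countably infinite quotients. The group $SL_n(\ZZ_p)$ has subgroups of countably infinite index, by the argument with valuations found by S. Thomas \cite{Th} and R. Kallman \cite{Ka}.

Positive answers are known for certain infinite products of finite simple groups \cite{Th} and, by the work of F. Le Ma\^itre and P. Wesolek \cite{LW}, for the profinite branch groups all of whose nontrivial normal subgroups are open. The latter result is the closest to ours. According to J. Wilson's dichotomy \cite{Wi}, a just infinite profinite group is either a branch group or virtually a finite power of a hereditarily just infinite group, and \cite{LW} deals with the first alternative. The proofs in \cite{Th} and \cite{LW} rest on direct product decompositions of open subgroups. A hereditarily just infinite group has no such decompositions, and we know of no group of this type for which the answer had been shown to be positive.

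We answer the question affirmatively, for all finite fields $k$. More precisely, Theorem~\ref{thm:main} states that every subgroup of $\Aut(K)$ of index less than $2^{\aleph_0}$ is open. It also establishes the weak Steinhaus property of \cite{LW}, a variant of the Steinhaus property of C. Rosendal and S. Solecki \cite{RS}.

The role of direct factors is played by centralizers of finite subgroups. If $P\subset N$ is finite, then the fixed field of $P$ is again a field of Laurent series, and the centralizer of $P$ is locally isomorphic to $N$. A counting argument shows that a subgroup of small index contains an open subgroup of some such centralizer. We then prove that a product of finitely many conjugates of that open subgroup is a neighborhood of the identity in $N$.

The paper is arranged as follows. Section 2 collects facts about the filtration of $N$, its action on vector fields, and its finite subgroups. Section 3 treats products of conjugates, gives the counting argument, and ends with the main theorem. In Section 4 we prove the continuity of linear representations of countable dimension, of separable unitary representations, and of homomorphisms to several classes of Polish groups.

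\section{Preliminaries on the Nottingham group}

We write $[x,y]=xyx^{-1}y^{-1}$. For a subset $A$ of a group, $A^n$ is the set of products of $n$ elements of $A$. We call $A$ \emph{symmetric} if $1\in A=A^{-1}$, and \emph{$\sigma$-syndetic} if countably many left translates of $A$ cover the group.

\subsection{The filtration and vector fields}

Let $v$ be the valuation of $K$ with $v(t)=1$, let $\partial=d/dt$, and put $f'=\partial f$. An additive operator $L$ on $K$ \emph{raises valuations by $n$} if $v(Lf)\geq v(f)+n$ for all $f\in K$. The subgroups
$$
N_n=\{h\in N \mid v(h(t)-t)\geq n+1\},\qquad n\geq 1,
$$
form a base of neighborhoods of $1$ in $N=N_1$. An element of $N_n\setminus N_{n+1}$ is said to have \emph{depth} $n$.

Let $\g=K\partial$ be the space of continuous derivations of $K$. The \emph{depth} of $f\partial$ is $v(f)-1$, and $\g_n$, for $n\in\ZZ$, denotes the subspace of elements of depth at least $n$. The group $N$ acts $k$-linearly on $\g$ by $a\cdot\xi=a\xi a^{-1}$. Explicitly,
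$$
a\cdot(f\partial)=\frac{a(f)}{a(t)'}\,\partial .
$$
This action preserves depth, and $a\cdot(f\xi)=a(f)(a\cdot\xi)$ for $f\in K$. Finally, set
$$
\ell(h)=(h(t)-t)\,\partial .
$$
The map $\ell$ is a bijection of $N_n$ onto $\g_n$. Moreover, $\ell(h)\equiv\ell(h')\bmod\g_m$ if and only if $h\equiv h'\bmod N_m$.

\begin{lem}\label{lem:basic}
Let $h,h'\in N_n$ and $a\in N$.
\begin{enumerate}[(a)]
\item The operator $h-1$ raises valuations by $n$, and $h-1-\ell(h)$ raises valuations by $2n$. The subgroups $N_n$ are normal, and $[N_m,N_n]\subset N_{m+n}$.
\item One has $\ell(hh')\equiv\ell(h)+\ell(h')$ and $\ell(aha^{-1})\equiv a\cdot\ell(h)$ modulo $\g_{2n}$.
\item If $a$ has depth $i$ and $\xi\in\g$ has depth $j$, then $a\cdot\xi-\xi\in\g_{i+j}$. This element has depth exactly $i+j$ if $i\not\equiv j\bmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u=h(t)-t$. The first sentence of (a) follows by expanding $h(t^i)=t^i(1+u/t)^i$. Hence $N_n$ consists of those $h\in N$ for which $h-1$ raises valuations by $n$, and this condition is invariant under conjugation. The statement on commutators follows from the identity $gh-hg=(g-1)(h-1)-(h-1)(g-1)$.

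By (a), the operators $hh'-1-\ell(h)-\ell(h')$ and $aha^{-1}-1-a\cdot\ell(h)$ raise valuations by $2n$. Applying them to $t$ gives (b).

For (c), let $a(t)=t+\alpha t^{i+1}+\ldots$ and $\xi=(\beta t^{j+1}+\ldots)\partial$. The formula for the action gives $a\cdot\xi-\xi\equiv(j-i)\alpha\beta\, t^{i+j+1}\partial\bmod\g_{i+j+1}$.
\end{proof}

\subsection{Finite subgroups and their centralizers}

We use the following theorem of C. Leedham-Green and A. Weiss, which is based on Witt's realization of $p$-groups as Galois groups in characteristic $p$ (see \cite{Ca1}, \cite{Ca2}): \emph{every finite $p$-group is isomorphic to a subgroup of $N$}.

\begin{lem}\label{lem:finite}
Every open subgroup of $N$ contains a copy of every finite $p$-group.
\end{lem}

\begin{proof}
Let $Q$ be a finite $p$-group, let $m\geq2$, and let $q=|N/N_m|$. Embed in $N$ a direct product of many copies of $Q$. If there are enough copies, then $q$ of them induce the same homomorphism $\varphi\colon Q\to N/N_m$. The diagonal subgroup of these $q$ copies is isomorphic to $Q$. It lies in $N_m$ because $\varphi(x)^q=1$ for all $x\in Q$.
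\end{proof}

Let $P\subset N$ be a finite subgroup, let $e=|P|$, and put $s=\prod_{\sigma\in P}\sigma(t)$. Since $v(s)=e$, the field $K$ has degree $e$ over $k((s))$. Therefore the fixed field of $P$ is $E=k((s))$. The extension $K/E$ is separable, so $s$ is not a $p$-th power and $s'\neq0$. Set $\partial_s=(s')^{-1}\partial$. This is the unique element of $\g$ sending $s$ to $1$, and hence it is fixed by $P$.

\begin{defn}
We denote by $T_P$ the closed subspace $E\partial_s$ of $\g$, and by $Z_m(P)$ the centralizer of $P$ in $N_m$.
\end{defn}

The next lemma is a form of Krasner's lemma.

\begin{lem}\label{lem:centralizer}
There is a constant $c\geq 0$, depending on $P$, such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(a)]
\item For each $\xi\in T_P\cap\g_n$ there is $h\in Z_n(P)$ with $\ell(h)\equiv\xi\bmod\g_{2n-c}$.
\item Restriction to $E$ is a topological isomorphism of $Z_n(P)$ onto an open subgroup of the Nottingham group of $E$.
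\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi\in k[[s]][X]$ be the minimal polynomial of $t$ over $E$, and let $\delta=v(\Phi'(t))$. Take $u\in E$ with $\nu=v(u)$ large, and let $\gamma$ be the continuous $k$-linear automorphism of $E$ sending $s$ to $s+u$. The coefficients of $\Phi^\gamma-\Phi$ have valuation at least $\nu$. By Hensel's lemma, $\Phi^\gamma$ has a root $t_1\in K$ with $v(t_1-t)\geq\nu-\delta$. Thus $\gamma$ extends to an embedding $h\colon K\to K$ with $h(t)=t_1$. This embedding is continuous because $K$ is finite over $E$, so $h\in N_{\nu-\delta-1}$.

Since $h(E)=E$, the element $h$ normalizes $P$. Hence $[h,\sigma]\in P\cap N_{\nu-\delta-1}$ for $\sigma\in P$. This intersection is trivial for large $\nu$, so $h$ centralizes $P$.

To prove (a), apply this construction to $\xi=u\partial_s$, which we may assume nonzero. Here $\nu\geq n+v(s')+1\geq n+1$, and hence $h\in N_{n-\delta}$. As $h(s)-s=\xi(s)$, Lemma~\ref{lem:basic}(a) gives
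$$
v\big(\xi(s)-\ell(h)(s)\big)\geq 2(n-\delta).
$$
Dividing by $s'$, we obtain $\xi-\ell(h)\in\g_{2n-c}$ with $c=2\delta+v(s')+1$. For $n\geq c$ this also shows that $h\in N_n$.

For (b), note that $Z_n(P)$ preserves $E$ and acts on it by elements of its Nottingham group. The kernel of the restriction map is contained in $P\cap N_n$, which is trivial for large $n$. The image is open by the construction above. Since $Z_n(P)$ is compact, (b) follows.
\end{proof}

\section{Products of conjugates and subgroups of small index}

\subsection{Translates of $T_P$}

We first show that finitely many translates of $T_P$ span $\g$ with a bounded loss of depth.

\begin{prop}\label{prop:linear}
Let $P\subset N$ be a finite subgroup, and let $D\subset N$ be a set whose closure contains an open subgroup. Put $r=4p^2|P|$. There are $a_1,\ldots,a_r\in D$ and a constant $c\geq0$ such that
\begin{equation}\label{eq:span}
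\g_n\subset\sum_{i=1}^r a_i\cdot(T_P\cap\g_{n-c})\qquad\text{for all } n\in\ZZ .
\end{equation}
\end{prop}

\begin{proof}
The $a_i$ need not be distinct, so it is enough to find at most $r$ of them. Keep the notation $e,s,\partial_s$, and put $F=s^{p^2}$ and $M=v(F)=ep^2$. Choose $d\geq M+v(s')+2$ so large that $D\cap N_d$ is dense in $N_d$. If $b\in N_d$, then $v(b(s)/s-1)\geq d$. Raising to the power $p^2\geq4$, we get
\begin{equation}\label{eq:constant}
v\big(b(F^m)/F^m-1\big)\geq 4d\qquad\text{for all } b\in N_d,\ m\in\ZZ .
\end{equation}
Let $j$ be the depth of $\partial_s$.

\emph{Suppose first that $p$ is odd.} Fix an integer $\nu$ with $3d\leq\nu<3d+M$. Choose $i$ with $d\leq i<d+p$ such that
$$
i\not\equiv j \quad\text{and}\quad 2i\not\equiv\nu-j \pmod p .
$$
This is possible because at most two residues are excluded. Then $i'=\nu-i$ satisfies $i'\geq d$ and $i'\not\equiv i+j\bmod p$. Let $a,a'\in N$ have depths $i,i'$. By Lemma~\ref{lem:basic}(c), applied twice, the vector field $(a'-1)(a-1)\cdot\partial_s$ has depth exactly $j+\nu$.

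Replace $a'a$, $a'$, $a$, $1$ by elements $b_1,b_2,b_3,b_4$ of $D\cap N_d$ congruent to them modulo $N_{\nu+1}$, and put $\lambda=b_1-b_2-b_3+b_4$. Then $\lambda\cdot\partial_s$ still has depth $j+\nu$. Since $\nu<4d$, it follows from \eqref{eq:constant} that
$$
\lambda\cdot(\beta F^m\partial_s)\equiv\beta F^m(\lambda\cdot\partial_s)\mod\g_{mM+j+\nu+1}
$$
for all $\beta\in k$ and $m\in\ZZ$. As $\beta$ varies, these elements represent all of $\g_n/\g_{n+1}$, where $n=mM+j+\nu$. Every integer $n$ is of this form for some $m$ and $\nu$.

Let $a_1,\ldots,a_r$ be the $4M$ elements $b_l$ obtained from the $M$ values of $\nu$. We have shown that
$$
\g_n\subset\g_{n+1}+\sum_i a_i\cdot(T_P\cap\g_{n-4d})\qquad\text{for all } n .
$$
Iterating this inclusion and summing the resulting series in the complete space $T_P$, we obtain \eqref{eq:span}.

\emph{Suppose now that $p=2$.} Every derivative then lies in the field $k((t^2))$ of squares. Consequently the map
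$$
\dv\colon\g\to k((t^2)),\qquad \dv(f\partial)=f',
$$
satisfies $\dv(a\cdot\xi)=a(\dv\xi)$. Its kernel $\g^0=k((t^2))\partial$ is $N$-stable and contains all elements $F^m\partial_s$. The nonzero elements of $\g^0$ have odd depth; in particular $j$ is odd. We treat the kernel and the image of $\dv$ separately.

Let $\nu$ be even with $d\leq\nu<d+M$, and let $a$ have depth $\nu$. Then $(a-1)\cdot\partial_s$ has depth $j+\nu$. Approximate $a$ and $1$ by elements of $D\cap N_d$, and multiply $\partial_s$ by $\beta F^m$, as in the odd case. The integers $mM+j+\nu$ exhaust the odd integers, and all vector fields involved belong to $\g^0$. The same iteration therefore gives $M$ elements $a_i\in D$ such that
\begin{equation}\label{eq:kernel}
\g^0\cap\g_n\subset\sum_i a_i\cdot(T_P\cap\g_{n-2d})\qquad\text{for all } n .
\end{equation}

Next, let $d\leq i<d+M/2$, and let $a$ have depth $i$. Since $i>v(s')+1$, Lemma~\ref{lem:basic}(a) gives $v(a(s)-s)=v(s')+i+1$. Hence $a(s^2)-s^2$ has valuation
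$$
\mu=2(v(s')+i+1)<4d .
$$
Choose $b_1,b_2\in D\cap N_d$ so close to $a$ and $1$ that $b_1(s^2)-b_2(s^2)$ has valuation $\mu$ as well. We have $\dv(F^ms^3\partial_s)=F^ms^2$. Using \eqref{eq:constant}, we find
$$
\dv\big((b_1-b_2)\cdot(\beta F^ms^3\partial_s)\big)\equiv\beta F^m\big(b_1(s^2)-b_2(s^2)\big)\mod t^{mM+\mu+1}k[[t]] .
$$
The integers $mM+\mu$ exhaust the even integers. Iterating once more, we obtain $M$ elements $a_i'\in D$ and a constant $c'\geq 0$ with the following property: every $\varphi\in k((t^2))$ with $v(\varphi)\geq n$ equals $\dv\sum_i a_i'\cdot\xi_i$ for some $\xi_i\in T_P\cap\g_{n-c'}$.

Given $\zeta\in\g_n$, apply this to $\varphi=\dv\zeta$. Then $\zeta-\sum_i a_i'\cdot\xi_i$ belongs to $\g^0\cap\g_{n-c'}$, and \eqref{eq:kernel} yields \eqref{eq:span} with $c=c'+2d$.
\end{proof}

\subsection{From vector fields to the group}

By a \emph{word} we mean a map $N\to N$ of the form
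$$
w(h)=\prod_{l} b_l\,h^{\varepsilon_l}\,b_l^{-1},
$$
where the product is finite, $b_l\in N$, and $\varepsilon_l=\pm1$. Its \emph{linear part} is the operator $\sum_l\varepsilon_lb_l$ on $\g$.

\begin{lem}\label{lem:hensel}
Let $X$ be a closed subgroup of $N$, let $T$ be a subspace of $\g$, and let $w_1,\ldots,w_r$ be words with linear parts $L_1,\ldots,L_r$. Suppose that there is $c\geq0$ such that, for all sufficiently large $n$,
\begin{enumerate}[(i)]
\item each $\xi\in T\cap\g_n$ is congruent modulo $\g_{2n-c}$ to $\ell(h)$ for some $h\in X\cap N_n$;
\item $\g_n\subset\sum_iL_i(T\cap\g_{n-c})$.
\end{enumerate}
Then $N_{m+c}\subset w_1(X\cap N_m)\cdots w_r(X\cap N_m)$ for all sufficiently large $m$.
\end{lem}

\begin{proof}
Take $m>2c$ such that (i) and (ii) hold for all $n\geq m$. For $\mathbf h=(h_1,\ldots,h_r)$, put $W(\mathbf h)=w_1(h_1)\cdots w_r(h_r)$. Fix $g\in N_{m+c}$.

Suppose that $n\geq m+c$ and that $\mathbf h$ is a tuple of elements of $X\cap N_m$ with $W(\mathbf h)^{-1}g\in N_n$. For $n=m+c$, the trivial tuple will do. By (ii), we can write
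$$
\ell(W(\mathbf h)^{-1}g)=\sum_iL_i\xi_i,\qquad\xi_i\in T\cap\g_{n-c} .
$$
By (i), there are $h_i'\in X\cap N_{n-c}$ with $\ell(h_i')\equiv\xi_i\bmod\g_{2n-3c}$. Since $2n-3c\geq n+1$, Lemma~\ref{lem:basic}(b) shows that $W(\mathbf h')\equiv W(\mathbf h)^{-1}g\bmod N_{n+1}$.

Furthermore, $[N_m,N_{n-c}]\subset N_{n+1}$. So the conjugates of the $h'_i$ are central in $N_m/N_{n+1}$, and
$$
W(\mathbf h\mathbf h')\equiv W(\mathbf h)W(\mathbf h')\equiv g\mod N_{n+1},
$$
where tuples are multiplied componentwise. Repeating this step, we obtain a convergent sequence of tuples in $X\cap N_m$, and $W$ sends its limit to $g$.
\end{proof}

\begin{prop}\label{prop:products}
The following statements hold.
\begin{enumerate}[(a)]
\item Let $P$, $D$ and $r$ be as in Proposition~\ref{prop:linear}. There are $a_1,\ldots,a_r\in D$ such that, for every $m$, the set
$$
a_1Z_m(P)a_1^{-1}\cdots a_rZ_m(P)a_r^{-1}
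$$
contains an open subgroup of $N$.
\item Let $\sigma\in N$ have order $p$, let $U$ be an open subgroup of $N$, and let $C$ be the set of $U$-conjugates of $\sigma$ and $\sigma^{-1}$. Then $C^{8p^3}$ contains an open subgroup of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemma~\ref{lem:hensel} with $X=Z_1(P)$, $T=T_P$ and $w_i(h)=a_iha_i^{-1}$. Its hypotheses are provided by Lemma~\ref{lem:centralizer}(a) and Proposition~\ref{prop:linear}.

For (b), let $P=\langle\sigma\rangle$. Proposition~\ref{prop:linear} with $D=U$ gives $a_1,\ldots,a_r\in U$, where $r=4p^3$. Choose $\theta\in K$ with trace $1$ over the fixed field of $P$. For $\xi\in T_P$ we have
$$
\xi=(1+\sigma+\ldots+\sigma^{p-1})\cdot(\theta\xi)=(1-\sigma)^{p-1}\cdot(\theta\xi).
$$
Hence $T_P\cap\g_n\subset(1-\sigma)\cdot\g_{n+v(\theta)}$. The word $w_i(h)=a_i[h,\sigma]a_i^{-1}$ has linear part $a_i(1-\sigma)$. Thus Lemma~\ref{lem:hensel} applies to these words, with $X=N$ and $T=\g$. Finally, $w_i(h)\in C^2$ whenever $h\in U$.
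\end{proof}

\subsection{Commutators in finite subgroups}

\begin{defn}
For a finite subgroup $P\subset N$, let $S_m(P)$ be the set of commutators $[x,y]$, where $x,y\in Z_m(P)$ generate a finite group.
\end{defn}

The set $S_m(P)$ is symmetric, and it can only decrease when $P$ or $m$ increases.

\begin{lem}\label{lem:S}
For all $P$ and $m$, the set $S_m(P)$ contains an element of order $p$, and $S_m(P)^{8p^3}$ contains $Z_{m'}(P)$ for some $m'$.
\end{lem}

\begin{proof}
We may increase $m$. By Lemma~\ref{lem:centralizer}(b), we may then identify $Z_m(P)$ with an open subgroup $U$ of the Nottingham group of $E$. By Lemma~\ref{lem:finite}, $U$ contains a nonabelian group of order $p^3$. Hence $S_m(P)$ contains an element $\sigma$ of order $p$, together with all $U$-conjugates of $\sigma^{\pm1}$. By Proposition~\ref{prop:products}(b), applied to the field $E$, the set $S_m(P)^{8p^3}$ contains an open subgroup of $Z_m(P)$.
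\end{proof}

We come to the counting argument. The device of detecting a commutator by the pigeonhole principle on a continuum of infinite products goes back to arguments for symmetric groups, such as those of R. McKenzie \cite{McK} and of \cite{DNT}. Related arguments for profinite groups are used in \cite{Th} and \cite{LW}.

\begin{prop}\label{prop:count}
Let $Y_1\subset Y_2\subset\ldots$ be subsets of $N$. Suppose that $N\times N$ is partitioned into fewer than $2^{\aleph_0}$ classes, and that for each class there is $j$ such that
$$
[\tilde x^{-1}x,\ y^{-1}\tilde y]\in Y_j
$$
for all $(x,y)$ and $(\tilde x,\tilde y)$ in that class. Then every finite subgroup $P_0\subset N$ is contained in a finite subgroup $P$ such that $S_m(P)\subset Y_j$ for some $m$ and $j$.
\end{prop}

\begin{proof}
Assume the contrary. We construct finite groups $P_0\subset P_1\subset\ldots$ recursively. Since $S_n(P_{n-1})\not\subset Y_n$, there are $x_n,y_n\in Z_n(P_{n-1})$ which generate a finite group $Q_n$ and satisfy
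$$
[x_n,y_n]\notin Y_n .
$$
Put $P_n=P_{n-1}Q_n$. The groups $Q_n$ commute with one another and $Q_n\subset N_n$. Therefore infinite multiplication defines a homomorphism $\prod_nQ_n\to N$.

Label the finite binary strings by the positive integers, and write $x_u,y_u,Q_u$ for the objects attached to the label of a string $u$. For an infinite binary sequence $\alpha$, set
$$
x_\alpha=\prod_{u0\prec\alpha}x_u,\qquad y_\alpha=\prod_{u1\prec\alpha}y_u,
$$
where $\prec$ means ``is an initial segment of''. Suppose that $\alpha$ and $\beta$ split at $w$, with $w0\prec\alpha$ and $w1\prec\beta$. We claim that
\begin{equation}\label{eq:split}
[x_\beta^{-1}x_\alpha,\ y_\alpha^{-1}y_\beta]=[x_w,y_w].
\end{equation}

Indeed, compare the components in $Q_u$ of the two entries on the left. For $u=w$ they are $x_w$ and $y_w$. If $u$ is a proper initial segment of $w$, or is an initial segment of neither sequence, then both components are trivial. Any other $u$ is an initial segment of exactly one of $\alpha,\beta$. The next digit of that sequence is either $0$ or $1$, so at most one of the two components is nontrivial. This proves \eqref{eq:split}.

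There are $2^{\aleph_0}$ sequences $\alpha$. Hence some class contains $(x_\alpha,y_\alpha)$ for infinitely many $\alpha$; let $j$ be attached to this class. An infinite set of sequences splits at infinitely many strings. By \eqref{eq:split}, we get $[x_n,y_n]\in Y_j\subset Y_n$ for some $n\geq j$, a contradiction.
\end{proof}

\begin{cor}\label{cor:local}
Let $A\subset N$ be symmetric, and suppose that fewer than $2^{\aleph_0}$ left translates of $A$ cover $N$. Then there are a finite subgroup $P$ and an integer $m$ such that $S_m(P)\subset A^8$ and $Z_m(P)\subset A^{64p^3}$.
\end{cor}

\begin{proof}
Assign to each element of $N$ a translate in the cover which contains it, and classify the pairs $(x,y)$ by the translates assigned to $x$ and $y$. Within a class, $\tilde x^{-1}x$ and $y^{-1}\tilde y$ lie in $A^2$. So Proposition~\ref{prop:count} applies with $Y_j=A^8$ for all $j$. The second inclusion follows from Lemma~\ref{lem:S}, after increasing $m$.
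\end{proof}

\subsection{The main theorem}

We use the following consequence of the Baire category theorem: if $A\subset N$ is symmetric and $\sigma$-syndetic, then the closure of $A$ contains a coset of some $N_d$, and hence the closure of $A^2$ contains $N_d$.

\begin{thm}\label{thm:main}
Let $k$ be a finite field and let $\Gamma$ be an open subgroup of $\Aut(k((t)))$, for instance the Nottingham group.
\begin{enumerate}[(i)]
\item Every subgroup of $\Gamma$ of index less than $2^{\aleph_0}$ is open.
\item If $A\subset\Gamma$ is symmetric and $\sigma$-syndetic, then some power $A^n$ contains an open subgroup of $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H\subset\Gamma$ be a subgroup of index less than $2^{\aleph_0}$. Since $\Gamma\cap N$ has finite index in $N$, the subgroup $H_1=H\cap N$ has index less than $2^{\aleph_0}$ in $N$. Its closure $\overline{H_1}$ is open. Otherwise $N/\overline{H_1}$ would be a compact Hausdorff space without isolated points, and would have at least $2^{\aleph_0}$ elements. By Corollary~\ref{cor:local}, $H_1$ contains some $Z_m(P)$. By Proposition~\ref{prop:products}(a) with $D=H_1$, it contains an open subgroup. This proves (i).

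For (ii), put $B=A^2\cap N$. If a left translate of $A$ meets $\Gamma\cap N$ in a point $h$, then its intersection with $\Gamma\cap N$ lies in $hB$. Thus $B$ is $\sigma$-syndetic in $\Gamma\cap N$, and hence in $N$. By Corollary~\ref{cor:local}, we have $Z_m(P)\subset B^{64p^3}$ for some $P$ and $m$. Now Proposition~\ref{prop:products}(a) with $D=B^2$ shows that $B^{(64p^3+4)r}$ contains an open subgroup, where $r=4p^2|P|$.
\end{proof}

\section{Representations and further properties}

Throughout this section, $\Gamma$ is an open subgroup of $\Aut(K)$. No continuity is assumed of any action or homomorphism.

Theorem~\ref{thm:main}(i) shows that every action of $\Gamma$ on a set of cardinality less than $2^{\aleph_0}$ has open stabilizers, and hence finite orbits. This covers representations of countable dimension over countable fields. Over a field such as $\mathbb C$ a further argument is needed.

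\begin{thm}\label{thm:linear}
Let $V$ be a representation of $\Gamma$ of at most countable dimension over an arbitrary field. Then every vector of $V$ is fixed by an open subgroup. In particular, if $V$ is irreducible, then it is finite dimensional and factors through a finite continuous quotient of $\Gamma$.
\end{thm}

\begin{proof}
Restricting to $\Gamma\cap N$ and inducing to $N$, we may assume that $\Gamma=N$. Write $V=\bigcup_jV_j$ as an ascending union of finite-dimensional subspaces. We first show that every finite-dimensional subspace $W\subset V$ is fixed pointwise by some $Z_m(P)$.

For each pair $(x,y)\in N\times N$, choose integers $j_0,\ldots,j_8$ such that $W\subset V_{j_0}$ and each of $x^{\pm1},y^{\pm1}$ maps $V_{j_i}$ into $V_{j_{i+1}}$ for $0\leq i<8$. This divides $N\times N$ into countably many classes. If $(x,y)$ and $(\tilde x,\tilde y)$ are in the same class, then $[\tilde x^{-1}x,y^{-1}\tilde y]$ maps $W$ into $V_{j_8}$. So Proposition~\ref{prop:count} applies with $Y_j=\{g\mid gW\subset V_j\}$. It shows that any finite subgroup is contained in a finite subgroup $P$ for which some $S_m(P)$ maps $W$ into a finite-dimensional subspace.

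Apply this $8p^3$ times, each time to the subspace and the finite group produced by the previous step. We obtain $P$ and $m$ such that $S_m(P)^{8p^3}$ maps $W$ into a finite-dimensional subspace. By Lemma~\ref{lem:S}, after increasing $m$, the span $W'$ of $Z_m(P)W$ is finite dimensional. We may also assume that Lemma~\ref{lem:centralizer}(b) holds for this $m$.

By a theorem of Zassenhaus \cite[Chapter 3]{We}, the derived length of a solvable subgroup of $GL(W')$ is bounded in terms of $\dim W'$. By Lemma~\ref{lem:finite}, $Z_m(P)$ contains finite $p$-groups of arbitrarily large derived length. Therefore the kernel of the action of $Z_m(P)$ on $W'$ contains an element of order $p$. By Proposition~\ref{prop:products}(b), applied to the fixed field of $P$, this kernel is open in $Z_m(P)$. This proves the assertion about $W$.

Now let $w\in V$. The sets $D_j=\{a\in N\mid a^{-1}w\in V_j\}$ cover $N$. By the Baire category theorem, the closure of some $D_j$ contains a coset $gN_d$. Choose a group $Z=Z_m(P)$ which fixes $V_j$ pointwise, and put $D=g^{-1}D_j$. For $a\in D$, the vector $a^{-1}g^{-1}w$ lies in $V_j$, so $aZa^{-1}$ fixes $g^{-1}w$. By Proposition~\ref{prop:products}(a), the stabilizer of $g^{-1}w$ is open, and hence so is the stabilizer of $w$.
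\end{proof}

For the next result we recall two fixed point theorems. A group of linear isometries of a Banach space fixes a point in every nonempty invariant weakly compact convex set \cite{RN}. A group of isometries of a complete CAT(0) space fixes the circumcenter of each of its bounded orbits \cite[Chapter II.2]{BH}.

\begin{thm}\label{thm:unitary}
Let $\Gamma$ act by linear isometries on a separable reflexive Banach space, or by isometries on a complete separable CAT(0) space. Then the action is continuous. In particular, every unitary representation of $\Gamma$ on a separable Hilbert space is strongly continuous.
\end{thm}

\begin{proof}
Denote the metric by $\rho$. For a point $w$ and $\delta>0$, put
$$
A_\delta(w)=\{g\in\Gamma\cap N\mid\rho(gw,w)\leq\delta\}.
$$
This set is symmetric, and $A_\delta(w)^n\subset A_{n\delta}(w)$. It is $\sigma$-syndetic in $N$, because the orbit of $w$ is separable and $\Gamma\cap N$ has finite index in $N$. Since $A_\delta(w)\supset A_{\delta/2}(w)^2$, its closure contains an open subgroup.

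Fix $w$ and $\varepsilon>0$. Corollary~\ref{cor:local}, applied to $A_{\varepsilon/(64p^3)}(w)$, gives a subgroup $Z=Z_m(P)$ contained in $A_\varepsilon(w)$. By the fixed point theorems above, $Z$ fixes a point $w_1$ with $\rho(w,w_1)\leq\varepsilon$.

Put $r=4p^2|P|$ and $D=A_{\varepsilon/(2r)}(w_1)$. For $a\in D$, every element of $aZa^{-1}$ moves $w_1$ by at most $\varepsilon/r$. By Proposition~\ref{prop:products}(a), all elements of some open subgroup move $w_1$ by at most $\varepsilon$. They therefore move $w$ by at most $3\varepsilon$. Thus every orbit map is continuous at the identity, and the theorem follows.
\end{proof}

The deduction of the last corollary follows the pattern of \cite{LW}.

\begin{cor}
A homomorphism $\pi$ from $\Gamma$ to a Polish group $H$ is continuous in each of the following cases:
\begin{enumerate}[(a)]
\item $H$ has a base of neighborhoods of $1$ consisting of open subgroups;
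\item $H$ has a base of conjugation-invariant neighborhoods of $1$;
\item $H$ is locally compact.
\end{enumerate}
\end{cor}

\begin{proof}
An open subgroup of $H$ has countable index, so (a) follows from Theorem~\ref{thm:main}(i). For the other two cases, note that the preimage of a neighborhood of $1$ in $H$ is $\sigma$-syndetic, because $H$ is separable.

In case (b), let $\Omega$ be a symmetric invariant neighborhood of $1$, and put $A=\pi^{-1}(\Omega)\cap N$. By Corollary~\ref{cor:local} and Lemma~\ref{lem:S}, the set $A^8$ contains an element of order $p$. This set is symmetric and invariant under conjugation by $\Gamma\cap N$. By Proposition~\ref{prop:products}(b), $A^{64p^3}$ contains an open subgroup. The exponent does not depend on $\Omega$, so $\pi$ is continuous.

In case (c), apply Theorem~\ref{thm:main}(ii) to the preimage of a compact symmetric neighborhood of $1$. We find that $\pi$ maps an open subgroup of $\Gamma$ into a compact subgroup of $H$. Compact groups satisfy the hypothesis of (b), and this completes the proof.
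\end{proof}

The exponent in Theorem~\ref{thm:main}(ii) depends on $A$ through the order of $P$. For this reason our argument does not decide whether every homomorphism from $N$ to an arbitrary Polish group is continuous.

\end{document}
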